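\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\overline{V}_{#1}}
\newcommand{\Out}{\mathcal{O}}

\title{\large\textbf{MOTION OF A CONCAVE BODY IN A VLASOV GAS\\ WITHOUT SMALLNESS ASSUMPTIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hollow cylinder, open at one end, is driven along its axis by a constant force $E$ through a free gas whose particles it reflects elastically. Sisti and Ricciuti proved that its velocity approaches the stationary value $V_\infty$ like $t^{-3}$ when the initial gap $\gamma=V_\infty-V_0$ is positive and small. We remove this restriction. For every force, every initial velocity and every dimension $d\geq2$, a global solution exists and all solutions converge to $V_\infty$, with an algebraic tail at most $C\gamma^4t^{-3}$. For a flat disk the same holds with $t^{-(d+2)}$. On the whole range $0\leq V_0<V_\infty$ we prove a lower bound of the same order in both $t$ and $\gamma$. We also settle the case $E=0$: whatever its nonzero initial velocity, the cylinder ends up moving towards its open end, with speed of exact order $t^{-3}$.
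\end{abstract}

\tableofcontents

\section{Introduction}

In the elementary description of viscous friction, a body of unit mass pulled by a constant force $E$ obeys
\begin{equation}
\dot V(t)=E-F_0(V(t)),\qquad V(0)=V_0,
\end{equation}
where the drag $F_0$ has a positive derivative. This equation makes two predictions. The velocity tends to the root $V_\infty$ of $F_0(V_\infty)=E$ for every $V_0$, and it does so exponentially fast.

Caprino, Marchioro and Pulvirenti \cite{CMP} showed that the second prediction fails for a disk colliding elastically with a free gas. A particle may hit the disk repeatedly, so the drag depends on the entire past motion. If $\gamma=V_\infty-V_0$ is positive and small, then in dimension $d$
\begin{equation}
V_\infty-V(t)\asymp t^{-(d+2)} .
\end{equation}
Here and below $\asymp$ means that, for large $t$, the ratio of the two sides lies between two positive constants. The cases $V_0>V_\infty$ and $E=0$ were treated in \cite{CCM}, convex bodies in \cite{Cav}, diffuse and mixed reflection in \cite{ACMP,CS1,CS2}, and a gas bounded by a wall in \cite{K1}. See the book \cite{BCM}, and the introduction of \cite{CDL} for a recent survey.

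The work closest to this one is that of Sisti and Ricciuti \cite{SR}, who attached to the disk a lateral wall pointing forwards. The wall retains particles and slows the relaxation. For $d=2,3$, $E>0$ and sufficiently small $\gamma>0$ they obtained
\begin{equation}\label{SRbound}
\gamma e^{-C_-t}+\frac{A_-\gamma^4}{t^3}\,\chi\{t>\bar t\}\leq V_\infty-V(t)\leq\gamma e^{-C_+t}+\frac{A_+\gamma^3}{(1+t)^3},
\end{equation}
with positive constants $C_\pm,A_\pm,\bar t$. In their last section they conjectured the behaviour for $V_0>V_\infty$. For $E=0$ they sketched an argument when the cavity trails, and left open the case in which it leads.

All these results are perturbative. They rest on a fixed point argument among velocities that already have the expected decay, and the argument closes because $\gamma$ is small. Far from equilibrium there are numerical results \cite{ATC} and a one-dimensional uniqueness theorem \cite{IS}, both for diffuse reflection. To our knowledge the first prediction above, convergence for every $V_0$, has not been proved even for the disk.

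We prove it here for the hollow cylinder and for the disk, with the following additions.
\begin{itemize}
\item An upper bound as in \eqref{SRbound} holds for $|V_\infty-V|$ for all $E,V_0\in\R$ and $d\geq2$, with $\gamma^4$ in place of $\gamma^3$. For the disk the exponent is $d+2$ (Theorem \ref{T1}).
\item For $0\leq V_0<V_\infty$ there is a lower bound with the same powers of $t$ and $\gamma$. The conjecture of \cite{SR} for $V_0>V_\infty$ holds in an explicit range, which contains $V_\infty<V_0\leq4V_\infty$ (Theorem \ref{T2}).
\item For $E=0$ and any $V_0\neq0$, the cylinder eventually moves towards its open end with speed $\asymp t^{-3}$. If it is launched with the cavity leading, it reverses its motion at least twice (Theorem \ref{T3}).
\end{itemize}

The reason why smallness is not needed is the following. The axial velocity of a recolliding particle is a time average of $V$. If $V$ oscillates between $m$ and $M$, then incoming particles with axial velocity outside $[m,M]$ are still in equilibrium. The others may be far from equilibrium, but they can only brake the body when $V=M$, and only push it when $V=m$. Hence they cannot sustain the oscillation.

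\section{The model}

\subsection{The body and the gas}

Let $d\geq2$, and write $\bm x=(x,\bm x_\perp)$ and $\bm v=(v,\bm v_\perp)$ in $\R\times\R^{d-1}$. Let $D\subset\R^{d-1}$ be the closed ball of radius $R$ centred at the origin. The body has unit mass. At time $t$ it consists of the base $\{X(t)\}\times D$ and the side $[X(t),X(t)+h]\times\partial D$, where $h\geq0$. The cavity thus opens towards positive $x$, and $h=0$ gives the disk. The \emph{front} of the base is the face looking towards positive $x$, and the other face is the \emph{back}. Since $E$ and $V_0$ may have either sign, both orientations of the body are covered.

Away from the body the gas density satisfies
\begin{equation}\label{vlasov}
(\partial_t+\bm v\cdot\nabla_{\bm x})f=0,\qquad f(\bm x,\bm v,0)=\rho\,(\beta/\pi)^{d/2}e^{-\beta|\bm v|^2},
\end{equation}
with $\rho,\beta>0$. Put $V=\dot X$. A collision with the base replaces $v$ by $2V(t)-v$ and keeps $\bm v_\perp$. A collision with the side keeps $v$ and reflects $\bm v_\perp$ specularly. The density $f$ is constant along the resulting trajectories. Denote by $f_-$ its incoming value on the base, and set
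\begin{equation}
G(t,v)=2\int_Dd\bm x_\perp\int_{\R^{d-1}}d\bm v_\perp\,f_-(X(t),\bm x_\perp,v,\bm v_\perp,t).
\end{equation}
The equation of motion, as in \cite{CMP,SR}, is
\begin{equation}\label{newton}
\dot V(t)=E-F(t),\quad V(0)=V_0,\qquad F(t)=\int_\R(V(t)-v)\,|V(t)-v|\,G(t,v)\,dv .
\end{equation}
A \emph{solution} is a locally Lipschitz function $V$ on $[0,\infty)$ that satisfies \eqref{newton} almost everywhere. All relations involving $G$, $F$ or $\dot V$ are understood almost everywhere. The parameters $d,R,\rho,\beta$ are fixed, and every constant may depend on them.

\subsection{Recollision terms}

In the absence of recollisions $G$ and $F$ would equal
\begin{equation}
g(v)=Ae^{-\beta v^2},\qquad F_0(V)=\int_\R(V-v)|V-v|\,g(v)\,dv,
\end{equation}
where $A=2\rho|D|\sqrt{\beta/\pi}$. By Appendix \ref{appF}, $F_0'\geq k:=F_0'(0)>0$. We define
\[
V_\infty=F_0^{-1}(E),\qquad u(t)=V_\infty-V(t),\qquad\gamma=u(0).
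\]
Following \cite{CMP}, write $F=F_0(V)+r^++r^-$, with
\begin{equation}
r^+(t)=\int_{v<V(t)}(V(t)-v)^2(G-g)\,dv,\qquad r^-(t)=\int_{v>V(t)}(V(t)-v)^2(g-G)\,dv .
\end{equation}
A solution satisfies $\dot u=-Ku+r^++r^-$, where $K(t)=\int_0^1F_0'(V(t)+\sigma u(t))\,d\sigma\geq k$. Therefore
\begin{equation}\label{duhamel}
u(t)=\gamma e^{-\int_0^tK}+\int_0^te^{-\int_s^tK}\,\bigl(r^+(s)+r^-(s)\bigr)\,ds .
\end{equation}

We now compute $G$ for an arbitrary locally Lipschitz $V$, separating the axial motion of a particle from its transverse motion. Let
\[
\av{s,t}=\frac1{t-s}\int_s^tV(\tau)\,d\tau,\qquad\av{t,t}=V(t),\qquad I_t=\{\av{s,t}:0\leq s\leq t\}.
\]
Start from $(s_0,v_0)=(t,v)$. If $s_j>0$ and $v_j\neq V(s_j)$, put
\begin{equation}\label{recursion}
s_{j+1}=\max\{s\in[0,s_j):\av{s,s_j}=v_j\},\qquad v_{j+1}=2V(s_{j+1})-v_j ,
\end{equation}
unless the set is empty, in which case we stop and put $N=j$. We call $(t,v)$ \emph{regular} if the construction stops in this way after finitely many steps and each level set $\{V=v_j\}$ has measure zero. The following lemma is proved in Appendix \ref{appK}. Part (a) is a version of \cite[Proposition A.1]{CMP}.

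\begin{lemma}\label{Lreg}
(a) Almost every $(t,v)$ is regular.

(b) Fix $h$. If $V_n$ and $V$ are locally Lipschitz and $V_n\to V$ locally uniformly, then the corresponding forces satisfy $F_n\to F$ in $L^1(0,T)$ for every $T$.
\end{lemma}

For regular $(t,v)$, let $x(\tau)$, $0\leq\tau\leq t$, be the broken line with $x(t)=X(t)$ that has slope $v_j$ on $(s_{j+1},s_j)$ and slope $v_N$ on $(0,s_N)$. It stays on one side of $X(\tau)$. On the front, that is for $v<V(t)$,
\begin{equation}\label{order}
v_0>V(s_1)>v_1>V(s_2)>\dots>v_N,
\end{equation}
and on the back all these inequalities are reversed. The particle is not shielded by the side during the times in
\[
\Out=\{\tau\in(0,t):x(\tau)-X(\tau)\notin[0,h]\}.
\]

For the transverse motion, let $\mu$ be the probability measure on $D\times\R^{d-1}$ with density proportional to $e^{-\beta|\bm v_\perp|^2}$. It is invariant under the billiard flow in $D$. Hence the set $Z\subset\R$ of times at which a billiard orbit touches $\partial D$ has a translation invariant law. Its mean number of points per unit time is the flux of $\mu$ through $\partial D$, a finite number $\nu$. For a Borel set $U\subset\R$ put $p(U)=\mu(Z\cap U=\emptyset)$. This quantity decreases as $U$ grows, and
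\begin{equation}\label{pcont}
|p(U)-p(U')|\leq\nu\,|U\triangle U'| .
\end{equation}
Since $D$ is convex, the value of $p$ on an interval of length $\ell$ is
\begin{equation}\label{P}
P(\ell)=\mu(\bm x_\perp+\ell\bm v_\perp\in D)=\frac{(\beta/\pi)^{(d-1)/2}}{|D|\,\ell^{d-1}}\int_D\int_De^{-\beta|\bm y-\bm z|^2/\ell^2}d\bm y\,d\bm z .
\end{equation}
Thus $P>0$, and $P(\ell)\asymp\ell^{1-d}$ as $\ell\to\infty$.

\begin{lemma}\label{Lrep}
Let $(t,v)$ be regular. Put $p_j=p(\Out\cap(s_j,t))$ for $0\leq j\leq N$, and $p_{N+1}=0$. Then $1=p_0\geq p_1\geq\dots\geq p_{N+1}$ and
\begin{equation}\label{rep}
G(t,v)=\sum_{j=0}^N(p_j-p_{j+1})\,g(v_j)=g(v)+\sum_{j=1}^Np_j\bigl(g(v_j)-g(v_{j-1})\bigr).
\end{equation}
In particular
\begin{equation}\label{basic}
0\leq G\leq A,\qquad G(t,v)=g(v)\quad\text{for }v\notin I_t .
\end{equation}
\end{lemma}

\begin{proof}
Trace back a particle that reaches the base at time $t$ with axial velocity $v$, its transverse variables being distributed according to $\mu$. It follows $x(\tau)$ axially and the billiard flow transversally, until it first meets a time of $Z\cap\Out$. Then it leaves the convex set $\R\times D$ along a straight line and never meets the body again. The times at which $x-X\in\{0,h\}$ form a null set, because $\dot x=V$ almost everywhere on that set and $(t,v)$ is regular. So the edges of the body are hit with probability zero.

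It follows that $p_j$ is the probability that the collisions at $s_1,\dots,s_j$ all take place. The initial axial velocity is therefore $v_j$ with probability $p_j-p_{j+1}$. Since $|\bm v_\perp|$ is conserved, \eqref{vlasov} gives \eqref{rep}.
\end{proof}

A telescoping formula of this kind, and the ordering \eqref{order}, were used by Koike \cite{K2} for a body in a Lorentz gas.

\section{The full problem}

\subsection{The theorems and the plan of the proof}

Let
\[
q=3\quad\text{if }h>0,\qquad q=d+2\quad\text{if }h=0 .
\]

\begin{theorem}\label{T1}
For all $h\geq0$ and $E,V_0\in\R$, problem \eqref{vlasov}--\eqref{newton} has at least one solution. For each $L>0$ there is a constant $A_+$, independent of $h$, such that every solution with $|E|,|V_0|\leq L$ satisfies
\begin{equation}
|V_\infty-V(t)|\leq|\gamma|e^{-kt}+\frac{A_+\gamma^4}{(1+t)^q}\qquad\text{for all }t\geq0 .
\end{equation}
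\end{theorem}

\begin{theorem}\label{T2}
Let $E>0$ and $h\geq0$.

(a) There are positive constants $A_-,A_+,\bar t$, independent of $V_0$, such that every solution with $0\leq V_0<V_\infty$ satisfies, for all $t\geq0$,
\begin{equation}\label{twosided}
\gamma e^{-C_-t}+\frac{A_-\gamma^4}{t^q}\,\chi\{t>\bar t\}\leq V_\infty-V(t)\leq\gamma e^{-C_+t}+\frac{A_+\gamma^4}{(1+t)^q},
\end{equation}
where $C_+=F_0'(V_0)$ and $C_-=F_0'(V_\infty)$.

(b) Suppose that $V_0>V_\infty$ and
\begin{equation}\label{cond}
\int_0^{V_0}v^2g(v)\,dv<E .
\end{equation}
Then for every solution there is $t_0>0$ such that $V\geq V_\infty$ on $[0,t_0]$ and $V<V_\infty$ on $(t_0,\infty)$. Moreover $V_\infty-V(t)\asymp t^{-q}$.
\end{theorem}

By Appendix \ref{appF}, condition \eqref{cond} holds for $0\leq V_0\leq4V_\infty$. It holds for all $V_0\geq0$ if $E\geq\rho|D|/(2\beta)$, which is the force of the equilibrium pressure on one face of the base. The next theorem shows, among other things, that for $h>0$ the condition cannot simply be omitted.

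\begin{theorem}\label{T3}
Let $h>0$ and $V_0\neq0$. There is $E_0>0$ such that for $|E|\leq E_0$, and in particular for $E=0$, every solution satisfies
\begin{equation}
V(t)-V_\infty\asymp t^{-3}.
\end{equation}
If $V_0>0$, then $V-V_\infty$ changes sign at least twice.
\end{theorem}

In Sections \ref{Sbound} and \ref{Sconv} we show that every solution is bounded and converges, using no information on the gas other than \eqref{basic}. In Section \ref{Srate} we turn convergence into a rate, which is possible because the recollision terms are at least cubic in the averages of $u$. The lower bounds are governed by
\begin{equation}
Y(s)=\int_s^\infty u(\tau)\,d\tau ,
\end{equation}
a function used in \cite{SR} to decide which particles are trapped. It is the position of the base, in the frame moving with velocity $V_\infty$, measured from its final position. Section \ref{Strap} shows that a single positive value of $Y$ produces trapped particles that recollide at all large times. Sections \ref{Slow} and \ref{Szero} determine the sign of their effect.

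\subsection{Boundedness and existence}\label{Sbound}

In Sections \ref{Sbound}--\ref{Srate} we fix $L$ and consider all solutions with $|E|,|V_0|\leq L$ and $h\geq0$. Constants are uniform over this family.

For $m\leq M$ define
\[
H_{m,M}(z)=\int_{\R\setminus[m,M]}(z-v)|z-v|\,g(v)\,dv .
\]
This function is continuous in $(m,M,z)$ and strictly increasing in $z$, and $H_{m,m}=F_0$. For any assigned velocity with $I_t\subset[m,M]$, \eqref{basic} gives
\begin{equation}\label{key}
H_{m,M}(V(t))-\frac A3(M-V(t))^3\leq F(t)\leq H_{m,M}(V(t))+\frac A3(V(t)-m)^3 .
\end{equation}

\begin{lemma}\label{Lbound}
There is a constant $B$ such that $|V|\leq B$ for every solution, including solutions defined only on a bounded interval $[0,T]$.
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{invariant}
m<V_0<M,\qquad H_{m,M}(m)<E<H_{m,M}(M).
\end{equation}
Then $V$ stays in $(m,M)$. Indeed, let $t_*$ be the first exit time. If $V(t_*)=M$, then \eqref{key} gives $\dot V<0$ on a left neighbourhood of $t_*$, which is impossible. The case $V(t_*)=m$ is symmetric.

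The conditions \eqref{invariant} are open in $(E,V_0)$. By compactness it is enough to meet them for each single pair $(E,V_0)$. If $E=0$, take $M=-m>|V_0|$. Then
\[
H_{m,M}(M)=-H_{m,M}(m)=4M\int_M^\infty vg(v)\,dv>0 .
\]
If $E>0$, choose $m<V_0$ with $\int_{-\infty}^m(m-v)^2g\,dv<E$. Then $H_{m,M}(m)<E$ for every $M$, while
\[
H_{m,M}(M)\geq(M-m)^2\int_{-\infty}^mg\,dv-\int_M^\infty(v-M)^2g\,dv\to\infty\qquad\text{as }M\to\infty .
\]
The case $E<0$ is symmetric.
\end{proof}

As in \cite{CCM,SR}, existence comes from Schauder's theorem. For an assigned velocity $W$ with $|W|\leq B+1$, let $F_W$ be the corresponding force. By \eqref{key}, $|E-F_W|\leq\Lambda$ for a constant $\Lambda$. Let $\mathcal K$ be the set of $\Lambda$-Lipschitz functions $W$ on $[0,\infty)$ with $W(0)=V_0$ and $|W|\leq B+1$. It is convex, and compact for locally uniform convergence. Put
\[
Q_W(t)=V_0+\int_0^t(E-F_W(s))\,ds,
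\]
and let $\Pi$ be the nearest point projection of $\R$ onto $[-B-1,B+1]$. The map $W\mapsto\Pi\circ Q_W$ sends $\mathcal K$ into itself, and it is continuous by Lemma \ref{Lreg}(b). By the Schauder--Tychonoff theorem it has a fixed point $V$. Up to the first time at which $|Q_V|=B+1$, the function $V=Q_V$ solves \eqref{newton}. By Lemma \ref{Lbound} there is no such time, so $V$ is a global solution.

\subsection{Convergence to the limiting velocity}\label{Sconv}

\begin{lemma}\label{Lconv}
For each $\varepsilon>0$ there is $T_\varepsilon$ such that every solution satisfies $|u(t)|\leq\varepsilon$ for $t\geq T_\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $V_n$, with forces $E_n\to E$, and times $t_n\to\infty$ such that $V_n(t_n)$ stays away from $F_0^{-1}(E)$. Let $m$ and $M$ be the lower and upper limits of $V_n(t)$ as $\min(n,t)\to\infty$. They are finite by Lemma \ref{Lbound}. We reach a contradiction by proving $m=M=F_0^{-1}(E)$.

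Given $\delta>0$, choose $T$ such that $m-\delta/2\leq V_n(\tau)\leq M+\delta/2$ for $n,\tau\geq T$. In an average over $[s,t]$ with $t>T$, the times before $T$ have total weight at most $T/t$. Since $|V_n|\leq B$, the set $I_t$ of the solution $V_n$ lies in $[m-\delta,M+\delta]$ for all large $n$ and $t$. So \eqref{key} applies with this interval.

Suppose that $H_{m,M}(M)=E+2\eta$ with $\eta>0$. If $\delta$ is small enough, \eqref{key} and the continuity of $H$ give, for all large $n$ and $t$,
\[
\dot V_n(t)\leq-\eta\qquad\text{whenever }M-\delta\leq V_n(t)\leq M+\delta .
\]
After a further time $2\delta/\eta$ we have $V_n\leq M-\delta$, and $V_n$ cannot exceed this level again. This contradicts the definition of $M$. Hence $H_{m,M}(M)\leq E$. The symmetric argument at the level $m$ gives
\[
H_{m,M}(M)\leq E\leq H_{m,M}(m).
\]
Since $H_{m,M}$ is strictly increasing, $m=M$, and then $F_0(m)=E$.
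\end{proof}

\subsection{Estimate of $r^+$ and $r^-$}\label{Srate}

Put $\|u\|=\sup_{t\geq0}|u(t)|$, which is bounded by a constant, and
\[
u^*(t)=\sup_{0\leq s<t}\frac1{t-s}\int_s^t|u(\tau)|\,d\tau .
\]
The interval $I_t$ contains $V(t)$ and lies within distance $u^*(t)$ of $V_\infty$. If $N\geq1$, the velocities $v_0,\dots,v_{N-1}$ are averages of $V$, and $v_N=2V(s_N)-v_{N-1}$. Hence $|v_j-v|\leq4\|u\|$ for all $j$. Since $g$ is Lipschitz, \eqref{rep} gives
\begin{equation}\label{cubic}
|G(t,v)-g(v)|\leq Cp_1\|u\|,\qquad|r^+(t)|+|r^-(t)|\leq C_1\|u\|\,u^*(t)^3 .
\end{equation}
The factor $\|u\|$ is what improves $\gamma^3$ to $\gamma^4$. We shall also use the elementary bound
\begin{equation}\label{conv}
\int_0^te^{-k(t-s)}(1+s)^{-\alpha}ds\leq C_\alpha(1+t)^{-\alpha}\qquad(\alpha>0).
\end{equation}

\begin{lemma}\label{Lrate}
Every solution satisfies
\begin{equation}\label{rate}
|u(t)|\leq\frac{C|\gamma|}{(1+t)^3},\qquad u^*(t)\leq\frac{C|\gamma|}{1+t},\qquad|r^+(t)|+|r^-(t)|\leq\frac{C\gamma^4}{(1+t)^3}.
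\end{equation}
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ such that $8C_1\|u\|\varepsilon^2<k/2$ for all solutions. For $b>|\gamma|$ let $\psi(t)=b(1+kt)^{-1/2}$. This function is decreasing, with $\dot\psi\geq-k\psi/2$ and $t^{-1}\int_0^t\psi\leq2\psi(t)$.

Suppose there is a first time $t_*>0$ at which $|u|=\psi$. On $(0,t_*]$ we have $u^*\leq2\psi$, so that
\[
\frac d{dt}\bigl(|u|-\psi\bigr)\leq-k|u|+\frac k2\psi+8C_1\|u\|\psi^3 .
\]
If $\psi(t_*)\leq\varepsilon$, the right side is negative near $t_*$, which is impossible at a first contact. So $|u(t_*)|=\psi(t_*)>\varepsilon$. This forces $b>\varepsilon$ and, by Lemma \ref{Lconv}, $t_*<T_\varepsilon$.

If $|\gamma|<\varepsilon$, there is thus no contact for any $b\in(|\gamma|,\varepsilon]$, and we let $b\downarrow|\gamma|$. If $|\gamma|\geq\varepsilon$, take $b=2\|u\|(1+kT_\varepsilon)^{1/2}$. Then $\psi>|u|$ on $[0,T_\varepsilon]$, so again there is no contact, and $b\leq C\leq C|\gamma|/\varepsilon$. In both cases
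\[
|u(t)|+u^*(t)\leq C|\gamma|(1+t)^{-1/2},\qquad\|u\|\leq C|\gamma| .
\]
Since $\gamma$ is bounded, \eqref{cubic}, \eqref{duhamel} and \eqref{conv} now give $|u|\leq C|\gamma|(1+t)^{-3/2}$. This majorant is decreasing and integrable, which yields the second bound in \eqref{rate}. The third follows from \eqref{cubic}, and then the first follows from \eqref{duhamel} and \eqref{conv}.
\end{proof}

In particular $Y$ is well defined and continuous, and it tends to zero. Better estimates hold where there is no trapping. The splitting at $t/2$ in the next proof is the one used in \cite{CMP,SR}.

\begin{lemma}\label{Lflat}
Suppose that $|u(t)|\leq C|\gamma|(1+t)^{-\alpha}$ for some $\alpha\geq3$. Then
\begin{equation}\label{flat}
|r^-(t)|\leq C\gamma^4\bigl[(1+t)^{-(d+2)}+(1+t)^{-3\alpha}\bigr].
\end{equation}
If $h=0$, the same bound holds for $r^+$. If $Y\leq0$ on $[0,\infty)$, then $|r^+(t)|\leq C\gamma^4(1+t)^{-3\alpha}$ for any $h$.

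Consequently, if $h=0$ or $Y\leq0$, the hypothesis holds with $\alpha=d+2$, and
\[
|r^+(t)|+|r^-(t)|\leq C\gamma^4(1+t)^{-(d+2)} .
\]
\end{lemma}

\begin{proof}
By \eqref{rate} we may assume $t\geq2$. Only velocities $v=\av{s_1,t}$ contribute to $r^\pm$, and for them $|G-g|\leq Cp_1|\gamma|$.

If $s_1>t/2$, then $|V(t)-v|\leq2\sup_{[t/2,t]}|u|\leq C|\gamma|t^{-\alpha}$. On either face these velocities contribute at most $C\gamma^4t^{-3\alpha}$.

Now let $s_1\leq t/2$. On the back, and also on the front if $h=0$, we have $p_1=P(t-s_1)\leq Ct^{1-d}$. Since $|I_t|\leq C|\gamma|/t$, the contribution is at most $C\gamma^4t^{-(d+2)}$. If $Y\leq0$, then on the front
\[
0<V(t)-v=\frac{Y(s_1)-Y(t)}{t-s_1}-u(t)\leq\frac{2|Y(t)|}t+|u(t)|\leq C|\gamma|t^{-\alpha},
\]
and the contribution is at most $C\gamma^4t^{-3\alpha}$.

Finally, if $h=0$ or $Y\leq0$, then \eqref{duhamel} and \eqref{conv} allow us to replace $\alpha$ by $\min(3\alpha,d+2)$. Starting from $\alpha=3$, we reach $d+2$ in finitely many steps.
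\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Existence was shown in Section \ref{Sbound}. Lemmas \ref{Lrate} and \ref{Lflat} give
\begin{equation}\label{rq}
|r^+(t)|+|r^-(t)|\leq C\gamma^4(1+t)^{-q}.
\end{equation}
Insert this in \eqref{duhamel} and use \eqref{conv}.
\end{proof}

\subsection{Trapped particles}\label{Strap}

For large data we have no monotonicity of $V$ at our disposal, so we do not look for particles with exactly one recollision, as is done in \cite{CMP,SR}. We control only the most recent collision. The later terms in \eqref{rep} will have a favourable sign. As in \cite{IS}, we parametrise the recolliding velocities by the collision time.

\begin{lemma}\label{Ltrap}
Consider a solution, and let $a>0$ and $T\geq1$ satisfy
\begin{equation}\label{hypT}
|u(\tau)|\leq\frac{aT^2}{2\tau^3}\qquad\text{for }\tau\geq T .
\end{equation}

(a) Suppose $\sup Y\geq4a$. For almost every $t\geq2T$ there is a set $J_t\subset[V_\infty-3a/t,V_\infty-2a/t]$ of measure at least $a/(2t)$ on which $N\geq1$ and
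\begin{equation}\label{good}
V(t)-v\geq\frac at,\qquad v-V(s_1)\geq\frac a{8T},\qquad s_1\geq\frac a{16\|u\|},\qquad p_1\geq P(t).
\end{equation}
If $h\geq4a$, then $p_1\geq P(T)$ on $J_t$.

(b) Suppose $\inf Y\leq-4a$. For almost every $t\geq2T$ there is a set $J_t\subset[V_\infty+2a/t,V_\infty+3a/t]$ of measure at least $a/(2t)$ on which $N\geq1$ and \eqref{good} holds with $v-V(t)$ and $V(s_1)-v$ in place of the first two differences.
\end{lemma}

By \eqref{rate}, condition \eqref{hypT} holds with $T=\max\{1,(2C|\gamma|/a)^{1/2}\}$.

\begin{proof}
(a) Let $v=V_\infty-\xi/t$ with $2a\leq\xi\leq3a$. Then $V(t)-v=\xi/t-u(t)\geq a/t$. The signed distance from the base to the backward straight line is
\[
\Delta(\tau)=X(t)-v(t-\tau)-X(\tau)=\xi\Bigl(1-\frac\tau t\Bigr)+Y(t)-Y(\tau).
\]
By \eqref{hypT}, $|Y|\leq a/4$ on $[T,\infty)$, and for $T\leq\tau\leq t$
\[
|Y(t)-Y(\tau)|\leq\frac{aT^2}4\Bigl(\frac1{\tau^2}-\frac1{t^2}\Bigr)\leq\frac a2\Bigl(1-\frac\tau t\Bigr).
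\]
Hence $0<\Delta<4a$ on $[T,t)$. The maximum of $Y$ is attained in $[0,T)$, and at that point $\Delta\leq3a+a/4-4a<0$. So $s_1$ exists and $0<s_1<T$. We always have $p_1\geq P(t)$. If $h\geq4a$, then $\Out\subset(0,T)$, and so $p_1\geq P(T)$.

It remains to discard the velocities that violate the second or the third inequality in \eqref{good}. We have $v=\phi(s_1)$, where $\phi(s)=\av{s,t}$, and on $[0,T]$
\[
|\phi'(s)|=\frac{|\phi(s)-V(s)|}{t-s}\leq\frac2t\,|\phi(s)-V(s)|\leq\frac{4\|u\|}t .
\]
Therefore each of the sets
\[
\Bigl\{s\in[0,T]:|\phi(s)-V(s)|\leq\frac a{8T}\Bigr\},\qquad\Bigl\{s\in[0,T]:s\leq\frac a{16\|u\|}\Bigr\}
\]
has an image under $\phi$ of measure at most $a/(4t)$. Remove both images, and the non-regular velocities, from our interval of length $a/t$. By \eqref{order}, what remains has the required properties.

(b) Apply the same argument after the reflection $x\mapsto-x$. The side of the body was used only for the bound $p_1\geq P(T)$.
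\end{proof}

We also record a consequence of \eqref{duhamel}, valid because $k\leq K\leq C$. For either choice of sign and any $\alpha,c>0$, there is $c'>0$ such that
\begin{equation}\label{transfer}
\pm(r^++r^-)\geq c\,t^{-\alpha}\ \text{ for large }t\quad\Longrightarrow\quad\pm u\geq c'\,t^{-\alpha}\ \text{ for large }t .
\end{equation}
Indeed, the initial term and any fixed initial time interval give exponentially small contributions. The rest of the integrand has the given sign, and the interval $[t-1,t]$ alone contributes a multiple of $t^{-\alpha}$.

\subsection{Lower bounds for a positive force}\label{Slow}

\begin{lemma}\label{Lpos}
Let $E>0$ and $V_0\geq0$ satisfy \eqref{cond}, and put $V^*=\max(V_0,V_\infty)$. There is $c>0$, depending only on $E$ and $V^*$, such that every solution satisfies $c\min(t,1)\leq V(t)\leq V^*$ and, whenever $N\geq1$,
\begin{equation}\label{gain}
\pm\bigl(G(t,v)-g(v)\bigr)\geq c\,p_1\min(s_1,1)\,|v-V(s_1)| .
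\end{equation}
The upper sign refers to the front and the lower sign to the back. In particular $r^\pm\geq0$. If $V_0<V_\infty$, then also $V\geq V_0$.
\end{lemma}

\begin{proof}
The velocity is positive for small $t>0$. When $V_0=0$ this holds because $F(t)\to0$ as $t\to0$, by \eqref{key}. Let $t_*\leq\infty$ be the first positive zero of $V$. The collision law gives
\begin{equation}\label{energy}
v_{j-1}^2-v_j^2=4V(s_j)\bigl(v_{j-1}-V(s_j)\bigr).
\end{equation}
For $t<t_*$, by \eqref{order}, all terms of the last sum in \eqref{rep} are therefore nonnegative on the front and nonpositive on the back. Hence $r^\pm\geq0$, and \eqref{duhamel} gives $u\geq\min(\gamma,0)$. That is, $V\leq V^*$ on $[0,t_*)$.

We can thus use \eqref{key} with the interval $[0,V^*]$. By \eqref{cond} and \eqref{four},
\[
H_{0,V^*}(0)=\int_0^{V^*}v^2g(v)\,dv<E .
\]
So there is $c>0$ such that $\dot V\geq c$ at those times before $t_*$ at which $V\leq c$. It follows that $V(t)\geq c\min(t,1)$ and $t_*=\infty$.

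To obtain \eqref{gain}, keep only the term $j=1$ of the last sum in \eqref{rep}. Since $|v|,|v_1|\leq2V^*$, we have $|g(v_1)-g(v)|\geq\beta g(2V^*)|v^2-v_1^2|$. Now use \eqref{energy} and decrease $c$.

Finally let $m<V_0<V_\infty$. Then
\[
H_{m,V_\infty}(m)<H_{m,V_\infty}(V_\infty)\leq F_0(V_\infty)=E .
\]
Since $V\leq V_\infty$, \eqref{key} shows as in Lemma \ref{Lbound} that there is no first time at which $V=m$. Hence $V\geq V_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Take $L=\max(E,V_\infty)$. Lemma \ref{Lpos} applies, by \eqref{four}, with $V^*=V_\infty$. It gives $V_0\leq V\leq V_\infty$, so $C_+\leq K\leq C_-$ and $\|u\|=\gamma$. The upper bound follows from \eqref{duhamel}, \eqref{rq} and \eqref{conv}.

Since $r^\pm\geq0$, we have $u(t)\geq\gamma e^{-C_-t}$, and so $Y(0)\geq\gamma/C_-$. Put $a=\theta\gamma$, where $4\theta=\min(1/C_-,h/V_\infty)$ if $h>0$ and $4\theta=1/C_-$ if $h=0$. Then $Y(0)\geq4a$, and $4a\leq h$ when $h>0$. Lemma \ref{Ltrap}(a) applies with $T$ independent of $\gamma$. On $J_t$ we have
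\[
s_1\geq\frac\theta{16},\qquad v-V(s_1)\geq\frac{\theta\gamma}{8T},\qquad p_1\geq c\,t^{3-q},
\]
where for $h=0$ the last bound comes from \eqref{P}. By \eqref{gain},
\[
r^+(t)\geq\frac a{2t}\Bigl(\frac at\Bigr)^2c\,\gamma\,t^{3-q}=c_1\gamma^4t^{-q}\qquad(t\geq2T),
\]
with $c_1>0$ independent of $\gamma$. Keeping only the interval $[t-1,t]$ in the integral in \eqref{duhamel}, we obtain \eqref{twosided} with $\bar t=2T+1$ and $A_-=c_1e^{-C_-}$.

(b) Again $r^\pm\geq0$. Suppose that $u\leq0$ at all times. Then $Y(0)<0$, and Lemma \ref{Ltrap}(b), \eqref{gain} and \eqref{P} give $r^-\geq ct^{-(d+2)}$ for large $t$. By \eqref{transfer}, $u$ is eventually positive, a contradiction. So $u$ takes a positive value.

The function $u(t)\exp\int_0^tK$ is nondecreasing and starts from $\gamma<0$. Hence there is $t_0>0$ with $u\leq0$ on $[0,t_0]$ and $u>0$ afterwards. In particular $Y(t_0)>0$. Choose $a>0$ with $4a\leq Y(t_0)$, and with $4a\leq h$ if $h>0$. Lemma \ref{Ltrap}(a) and \eqref{gain} give $r^+\geq ct^{-q}$ for large $t$. The conclusion follows from \eqref{transfer} and Theorem \ref{T1}.
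\end{proof}

\subsection{Zero or weak force}\label{Szero}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: if $E=0$, then $\sup Y>0$ for every solution.} Suppose instead that $Y\leq0$. Here $V=-u$, and Lemma \ref{Lflat} gives
\begin{equation}\label{tiny}
|V(t)|^3+|r^+(t)|\leq Ct^{-3(d+2)} .
\end{equation}
Since $V_0\neq0$, the function $Y$ does not vanish identically. So Lemma \ref{Ltrap}(b) applies for some $a$ and $T$.

Consider the back face. If $v\geq0$ and $N\geq1$, then $0\leq v<v_1<\dots<v_N$, and \eqref{rep} gives
\[
g(v)-G(t,v)\geq p_1\bigl(g(v)-g(v_1)\bigr)\geq0 .
\]
On $J_t\subset[2a/t,3a/t]$ we have $v_1-v\geq a/(4T)$, and hence $g-G\geq cP(t)$. The velocities $V(t)<v<0$, if there are any, contribute at least $-A|V(t)|^3/3$ to $r^-$. Together with \eqref{P} and \eqref{tiny}, this gives $r^++r^-\geq ct^{-(d+2)}$ for large $t$. By \eqref{transfer}, $u$ is eventually positive. Then so is $Y$, a contradiction.

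\emph{Step 2: there are $a>0$ and $E_1\in(0,1]$ such that $\sup Y\geq4a$ for every solution with $|E|\leq E_1$.} Otherwise there are solutions $V_n$, with the given $h$ and $V_0$, such that $E_n\to0$ and $\sup Y_n\to0$. They are uniformly bounded and uniformly Lipschitz, so a subsequence converges locally uniformly. By Lemma \ref{Lreg}(b) the limit $V$ is a solution with $E=0$. By \eqref{rate} and dominated convergence, $Y_n\to Y$ pointwise. Thus $Y\leq0$, contrary to Step 1.

\emph{Step 3: the sign of the tail.} Decrease $a$ so that $4a\leq h$. Fix $T$ such that \eqref{hypT} holds for all solutions with $|E|\leq E_1$, and put $\eta=a/(8T)$. The constants below do not depend on $E$.

Assume $|V_\infty|\leq\eta/4$, and let $t$ be large. For $v$ in the set $J_t$ of Lemma \ref{Ltrap}(a) we have $|v|\leq\eta/2$. By \eqref{order} and \eqref{good},
\[
v_j\leq v_1=v-2\bigl(v-V(s_1)\bigr)\leq-3\eta/2\qquad(1\leq j\leq N).
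\]
Therefore, by \eqref{rep},
\[
G(t,v)-g(v)\leq-P(T)\bigl(g(\eta/2)-g(3\eta/2)\bigr)<0\qquad\text{on }J_t .
\]
On the rest of $I_t$ we use
\[
G(t,v)-g(v)\leq A-g(v)\leq A\beta v^2\leq C(V_\infty^2+t^{-2}).
\]
Moreover $|I_t|\leq C/t$, and $|r^-|\leq Ct^{-4}$ by \eqref{flat} with $\alpha=3$. Altogether
\[
r^+(t)+r^-(t)\leq\bigl(-c+CV_\infty^2+Ct^{-1}\bigr)\,t^{-3}.
\]
Choose $E_0\leq E_1$ so small that $|E|\leq E_0$ implies $|V_\infty|\leq\eta/4$, $CV_\infty^2\leq c/2$ and $|V_\infty|<|V_0|$. Then \eqref{transfer} and Theorem \ref{T1} give $V-V_\infty\asymp t^{-3}$.

If $V_0>0$, then $V-V_\infty$ is positive at $t=0$ and for large $t$. It is negative at some time in between, because $\sup Y>0$.
\end{proof}

\section{Comments}

The opposite signs in Theorems \ref{T2} and \ref{T3} have a simple origin. The particles that remain in the cavity have axial velocity close to $V_\infty$, and by \eqref{order} they started with a smaller one. If the body always moves forwards, they come from a more populated part of the Maxwellian, and the pressure in the cavity is too high. If $V_\infty=0$, they come from a less populated part. The pressure in the cavity is then too low, and the body is pushed towards its open end. For the disk with $E=0$ and small $V_0>0$, by contrast, the final velocity is negative \cite{CCM}.

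The same lemmas apply to a cylinder accelerated with its cavity trailing, which in our convention means $E<0$ and $V_\infty<V_0\leq0$. The proof of Lemma \ref{Lpos} does not depend on which face carries the side. Its mirror image gives $r^\pm\leq0$, and hence $u<0$ and $Y<0$. Lemma \ref{Lflat} gives an upper bound, and Lemma \ref{Ltrap}(b) with the mirror image of \eqref{gain} gives a lower bound. The result is $V-V_\infty\asymp t^{-(d+2)}$. This extends a remark in \cite[Section 4]{SR} to gaps that are not small.

Several questions remain. We do not prove uniqueness, which is listed as open for elastic reflection in \cite{IS}; our estimates hold for every solution. We do not prove that $t^q(V_\infty-V(t))$ has a limit. Finally, although Theorem \ref{T1} covers all data, we obtain lower bounds only in the ranges stated above. In particular we do not describe the transition, as $E$ grows with $V_0>0$ fixed, from the approach from above in Theorem \ref{T3} to the approach from below in Theorem \ref{T2}(b).

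\appendix

\section{Appendix: Backward trajectories}\label{appK}

\begin{proof}[Proof of Lemma \ref{Lreg}]
(a) Fix $T$. On $\Sigma=\{(t,v):0<t<T,\ v\neq V(t)\}$ consider the measure $d\lambda=|V(t)-v|\,dt\,dv$, which is equivalent to Lebesgue measure. Let $\mathcal N\subset\Sigma$ be the set where at least one of the following holds:
\begin{itemize}
\item $v=\av{0,t}$;
\item $v=\av{s,t}=V(s)$ for some $s\in(0,t)$;
\item the level set $\{V=v\}$ has positive measure.
\end{itemize}
For fixed $t$, the second condition says that $v$ is a critical value of the $C^1$ function $s\mapsto\av{s,t}$. The third holds for at most countably many $v$. By Sard's lemma and Fubini's theorem, $\mathcal N$ is null.

Let $\Sigma_1\subset\Sigma$ be the set where $s_1$ exists, $s_1>0$ and $v\neq V(s_1)$. It is bounded, so $\lambda(\Sigma_1)<\infty$. By the implicit function theorem it is open and $s_1$ is $C^1$ on it. The map $S(t,v)=(s_1,v_1)$ from $\Sigma_1$ to $\Sigma$ is injective. Indeed $v=2V(s_1)-v_1$, and $t$ is the first time after $s_1$ at which the line of slope $v$ through $(s_1,X(s_1))$ meets the graph of $X$.

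The map $S$ preserves $\lambda$. At fixed $v$, differentiating $X(t)-vt=X(s_1)-vs_1$ gives
\[
|V(t)-v|\,|dt|=|V(s_1)-v|\,|ds_1| ,
\]
and at fixed $s_1$ the reflection $v\mapsto2V(s_1)-v$ preserves $|V(s_1)-v|\,dv$. Consequently the points whose orbit under $S$ meets $\mathcal N$ form a null set.

Every other non-regular point of $\Sigma$ belongs to the set $\Sigma_\infty$ of points whose orbit stays in $\Sigma_1$ forever. We have $S(\Sigma_\infty)\subset\Sigma_\infty$, and these two sets have the same finite measure. Hence
\[
\int_{\Sigma_\infty}s_1\,d\lambda=\int_{S(\Sigma_\infty)}t\,d\lambda=\int_{\Sigma_\infty}t\,d\lambda .
\]
Since $s_1<t$, it follows that $\lambda(\Sigma_\infty)=0$.

(b) Almost every $(t,v)$ is regular for $V$ and for all $V_n$. Fix such a point. For $j<N$, the function $s\mapsto\av{s,s_j}-v_j$ has a simple zero at $s_{j+1}>0$ and no zero in $(s_{j+1},s_j]$. For $j=N$ it has no zero in $[0,s_N]$. These properties persist under small uniform perturbations of $V$ and small changes of $(s_j,v_j)$. By induction on $j$, the construction \eqref{recursion} for $V_n$ has the same length $N$ when $n$ is large, and its times and velocities converge to $s_j$ and $v_j$.

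Thus $x_n-X_n\to x-X$ uniformly on $[0,t]$. As noted in the proof of Lemma \ref{Lrep}, the set where $x-X\in\{0,h\}$ is null. Hence $|\Out_n\triangle\Out|\to0$, and \eqref{pcont} and \eqref{rep} give $G_n(t,v)\to G(t,v)$. By \eqref{basic}, $0\leq G_n\leq A$, and for $t\leq T$ we have $G_n=g$ outside a fixed bounded set of velocities. Dominated convergence completes the proof.
\end{proof}

\section{Appendix: Properties of $F_0$}\label{appF}

The function $F_0$ is odd because $g$ is even. Differentiation gives
\[
F_0'(z)=2\int_\R|z-v|\,g(v)\,dv,\qquad F_0''(z)=4\int_0^zg(v)\,dv .
\]
Thus $F_0'$ is even and increasing on $[0,\infty)$, and its minimum is $k=4\int_0^\infty vg(v)\,dv>0$. In particular $F_0$ is a bijection of $\R$. These facts are standard \cite{CMP,SR}. For $E>0$ they imply
\begin{equation}\label{four}
E\geq kV_\infty=\int_0^\infty4V_\infty\,v\,g(v)\,dv>\int_0^{4V_\infty}v^2g(v)\,dv .
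\end{equation}
Finally $\int_0^\infty v^2g(v)\,dv=\rho|D|/(2\beta)$. This proves the two sufficient conditions for \eqref{cond} stated after Theorem \ref{T2}.

\end{document}
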